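\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde g}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Optimal effective results on nonlinear ergodic averages in CAT$(\kappa)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Halpern iteration of a nonexpansive mapping in a CAT$(\kappa)$ space, $\kappa>0$, assuming only that the starting point is within distance $\rho<\pi/(2\sqrt\kappa)$ of a fixed point. This range cannot be enlarged. Under Wittmann's conditions on the weights, we give an explicit rate of metastability that iterates the counterfunction $O(\eps^{-2})$ times. This order is optimal and improves the order $\eps^{-4}$ of Leu\c{s}tean and Nicolae. For the ergodic weights $1/(n+1)$ we prove that the number of $\eps$-fluctuations is $O(\eps^{-q})$, where $q=\max\{2,\tan(\rho\sqrt\kappa)/(\rho\sqrt\kappa)\}$, and that this exponent is exact. In CAT$(0)$ spaces we obtain a nonlinear version of the variational inequality of Jones, Ostrovskii and Rosenblatt.
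\\

\noindent {\em MSC:} 47H25, 47J25, 47H09, 03F10.\\

\noindent {\em Keywords:} Nonlinear ergodic averages, Halpern iteration, CAT$(\kappa)$ spaces, metastability, fluctuations, variational inequalities.
\end{abstract}

\section{Introduction}

This paper determines how much a nonlinear ergodic average can oscillate in a space of curvature bounded above. We begin with the linear theory, which indicates what kind of answer to expect.

If $U$ is a linear contraction of a Hilbert space, the means $x_n=\frac1{n+1}\sum_{i=0}^nU^iu$ converge by the mean ergodic theorem, but with no uniform rate. There are two standard substitutes for such a rate. The first is a {\em rate of metastability} in the sense of Tao \cite{Tao08}, that is, a bound, in terms of $\eps>0$ and $g:\N\to\N$, on some $N$ satisfying
\begin{equation}\label{meta}
d(x_m,x_n)\le\eps\quad\text{for all } m,n\in[N,N+g(N)].
\end{equation}
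For the linear means, such rates were computed by Avigad, Gerhardy and Towsner \cite{AGT10}. The second is a bound on the {\em number of $\eps$-fluctuations} $J_\eps$, the supremum of all $J$ for which there are indices
\[
m_1<n_1\le m_2<n_2\le\dots\le m_J<n_J\quad\text{with } d(x_{m_i},x_{n_i})>\eps\text{ for all }i.
\]
Write $\tg(n)=n+g(n)$, and let $f^{(j)}$ be the $j$-th iterate of $f$. If $J_\eps\le J$, then one of the numbers $N=\tg^{(j)}(0)$, $j\le J$, satisfies \eqref{meta}. A fluctuation bound is in general strictly more informative than a rate of metastability \cite{AR15,KS14}. For the linear means one has $J_\eps=O(\eps^{-2})$, by the following result.

\begin{theorem}\cite{JOR96}\label{thm-JOR}
For a linear contraction of a Hilbert space and every increasing sequence $(n_i)$, one has $\sum_i\|x_{n_{i+1}}-x_{n_i}\|^2\le625\|u\|^2$.
\end{theorem}

Avigad and Rute \cite{AR15} proved related inequalities for linear operators on uniformly convex Banach spaces, together with lower bounds.

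For a nonlinear nonexpansive mapping $T$, the role of the means is played by the iteration of Halpern \cite{Hal67},
\begin{equation}\label{halpern}
x_0=u,\qquad x_n=\lambda_nu+(1-\lambda_n)Tx_{n-1}\quad(n\ge1),
\end{equation}
where $\lambda_n\in[0,1]$. The means are recovered for linear $T$ and $\lambda_n=\frac1{n+1}$. Wittmann \cite{Wit92} showed that in a Hilbert space $(x_n)$ converges to the fixed point nearest to $u$, provided that a fixed point exists and
\begin{equation}\label{witt}
\lambda_n\to0,\qquad\sum_n|\lambda_{n+1}-\lambda_n|<\infty,\qquad\sum_n\lambda_n=\infty.
\end{equation}
Proof mining has produced rates of metastability for this theorem in Hilbert spaces \cite{Koh11,FLP19} and in CAT$(0)$ spaces \cite{KL12,DP23}.

Pi\c{a}tek \cite{Pia11} carried Wittmann's theorem over to CAT$(\kappa)$ spaces with $\kappa>0$, and Kimura and Sat\^o \cite{KS13} studied the iteration there for strongly quasinonexpansive mappings. The work closest to ours is that of Leu\c{s}tean and Nicolae \cite{LN16}. Their main result \cite[Theorem 3.4]{LN16} is a rate of metastability for domains of diameter less than $\pi/(2\sqrt\kappa)$. It iterates a function built from $g$ a number of times of order $\eps^{-4}$. The same order occurs in \cite{KL12} and in the recent Hilbert space bounds of Dumitru and Leu\c{s}tean \cite{DL26}. For $\lambda_n=\frac1{n+1}$, the rate in \cite{LN16} is a tower of exponentials of height of order $\eps^{-4}$, even for constant $g$. We are not aware of an earlier uniform bound on $J_\eps$ for nonlinear $T$, even in Hilbert spaces.

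{\em We remove the hypothesis on the diameter, reduce the number of iterations to the optimal order $\eps^{-2}$ and, for $\lambda_n=\frac1{n+1}$, find the exact order of the number of fluctuations.}

It is natural to expect that $J_\eps=O(\eps^{-2})$, as in the linear case. This turns out to be true exactly when $\tan\sigma\le2\sigma$, that is, $\sigma\le1.1655\ldots$, where $\sigma/\sqrt\kappa$ bounds the distance from $u$ to a fixed point. For larger $\sigma<\pi/2$ the correct exponent is $\tan\sigma/\sigma$. For general weights satisfying \eqref{witt} there is no uniform bound on $J_\eps$ at all.

Our proofs are direct and use no logical metatheorems. As in \cite{ST97,KL12,LN16}, we compare $(x_n)$ with Browder's approximants $z_t$ \cite{Bro67}, and we use the monotonicity of $d(u,z_t)$, an idea that goes back to \cite{Hal67} and was made quantitative in \cite{Koh11}. The main new point is to compare $x_n$ with {\em two} approximants at once, with weights chosen so that the terms of first order cancel. To dispense with the diameter we show that the iteration contracts on average, although a single step may expand. The separation of long and short increments in Section \ref{sec-fluct} is borrowed from the linear theory \cite{JOR96,AR15}.

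{\em Throughout, $\N=\{0,1,\dots\}$, $\Z_+=\N\setminus\{0\}$ and $\kappa>0$.}

\section{CAT$(\kappa)$ spaces}\label{sec-cat}

We follow the terminology of \cite{BH99}. Put $D_\kappa=\pi/\sqrt\kappa$. A metric space $X$ is CAT$(\kappa)$ if points at distance less than $D_\kappa$ are joined by geodesics, and geodesic triangles of perimeter less than $2D_\kappa$ are no thicker than their comparison triangles on the sphere of curvature $\kappa$. If $d(x,y)<D_\kappa$, the segment $[x,y]$ is unique, and $\lambda x+(1-\lambda)y$ denotes its point at distance $(1-\lambda)d(x,y)$ from $x$. A set is {\em convex} if it contains $[x,y]$ whenever it contains $x,y$ and $d(x,y)<D_\kappa$.

Multiplying the metric by $\sqrt\kappa$ turns a CAT$(\kappa)$ space into a CAT$(1)$ space. A CAT$(0)$ space, and in particular a Hilbert space, is CAT$(\kappa)$ for every $\kappa>0$ \cite[Theorem II.1.12]{BH99}. In a CAT$(0)$ space, for $\zeta=(1-s)\zeta_0+s\zeta_1$ and every point $\omega$,
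\begin{equation}\label{CN}
d(\zeta,\omega)^2\le(1-s)d(\zeta_0,\omega)^2+s\,d(\zeta_1,\omega)^2-s(1-s)d(\zeta_0,\zeta_1)^2,
\end{equation}
with equality in the Euclidean plane.

The {\em Euclidean cone} over $X$ consists of the pairs $(r,x)\in[0,\infty)\times X$, with all pairs $(0,x)$ identified to a vertex. Its metric is given by
\[
d((r,x),(r',x'))^2=r^2+r'^2-2rr'\cos\min\{d(x,x'),\pi\}.
\]
By Berestovskii's theorem \cite[Theorem II.3.14]{BH99}, the cone over a CAT$(1)$ space is CAT$(0)$.

\section{Main results}

We work under the following hypothesis.
\begin{quote}
(H) $X$ is a complete CAT$(\kappa)$ space, $C\subseteq X$ is closed and convex, $T:C\to C$ is nonexpansive, $u\in C$, and $T$ has a fixed point $p$ with $d(u,p)\le\rho$, where $0<\rho<D_\kappa/2$. We put $\sigma=\rho\sqrt\kappa$.
\end{quote}
The iteration \eqref{halpern} is then well defined, by Lemma \ref{lem-one}. The set $C$ may be unbounded, and $d(u,Tx_n)$ may exceed $D_\kappa/2$. If $C$ has diameter at most $M<D_\kappa/2$, as in \cite{LN16}, then $T$ has a fixed point (see \cite[Theorem 3.1]{LN16}), so (H) holds with $\rho=M$.

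We quantify \eqref{witt} by the same moduli as \cite{LN16}. These are functions $\alpha,\gamma:(0,\infty)\to\Z_+$ and $\theta:\Z_+\to\Z_+$ such that, for all $\eps>0$ and $k\in\Z_+$,
\[
\sup_{n\ge\alpha(\eps)}\lambda_{n+1}\le\eps,\qquad
\sum_{i>\gamma(\eps)}|\lambda_{i+1}-\lambda_i|\le\eps,\qquad
\sum_{i=1}^{\theta(k)}\lambda_{i+1}\ge k.\tag{$*$}
\]

\begin{theorem}\label{thm-meta}
Assume (H) and $(*)$, and let $\eps\in(0,D_\kappa]$. Define
\begin{align*}
B&=\left\lceil\frac{800}{\kappa\eps^2\cos^2\sigma}\right\rceil,\\
\psi(n)&=\max\left\{\alpha\left(\frac1{2B(n+1)}\right),\gamma\left(\frac1{B^2(n+1)}\right)\right\}+1,\\
H(n)&=\theta\left(\psi(n)+2n+\left\lceil\frac{\ln B}{\cos\sigma}\right\rceil\right)+1.
\end{align*}
For every $g:\N\to\N$ there is $j<B$ such that $N=(H\circ\tg)^{(j)}(H(0))$ satisfies \eqref{meta}. In particular,
\[
\Sigma(\eps,g)=(H\circ\tg)^{(B)}(H(0))
\]
is a rate of metastability. Moreover, $(x_n)$ converges to the unique fixed point of $T$ nearest to $u$.
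\end{theorem}
\begin{proof}
See Section \ref{sec-meta}.
\end{proof}

For weights of harmonic type much more is true.

\begin{theorem}\label{thm-fluct}
Assume (H). Let $b>0$, $\lambda_n=\frac b{n+b}$ and $\tau=b\sigma\cot\sigma$. The following hold with a constant $c$ depending only on $\sigma$ and $b$, and in (ii) also on $r$.
\begin{enumerate}
\item $J_\eps\le c\,(\rho/\eps)^{q}$ for all $\eps>0$, where $q=\max\{2,1/\tau\}$.
\item If $r\ge2$ and $r>1/\tau$, then for every increasing sequence $(n_i)$,
\[\sum_id(x_{n_i},x_{n_{i+1}})^r\le c\rho^r.\]
\item If $(n_i)$ is increasing and $n_{i+1}\ge2n_i$ for all $i$, then
\[\sum_i\max_{m,n\in[n_i,n_{i+1}]}d(x_m,x_n)^2\le c\rho^2.\]
\item If $\tau\ne1$, then $d(x_n,Tx_n)\le c\rho\,n^{-\min\{\tau,1\}}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec-fluct}.
\end{proof}

The constant $c$ can be computed from the proof, but we make no attempt to optimize it. For $b=1$ we have $\tau<1$, and we get the following.

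\begin{corollary}\label{cor-erg}
Assume (H), and let $\lambda_n=\frac1{n+1}$ and $q=\max\{2,\tan\sigma/\sigma\}$. For some $c=c(\sigma)$, both
\[
\tg^{(\lceil c(\rho/\eps)^q\rceil)}(0)\qquad\text{and}\qquad G^{(\lceil c(\rho/\eps)^2\rceil)}(1),\quad\text{where }G(n)=\max\{2n,\tg(n)\},
\]
are rates of metastability. Furthermore, $d(x_n,Tx_n)\le c\rho\,n^{-\sigma\cot\sigma}$ for $n\ge1$.
\end{corollary}
\begin{proof}
Apply (i), then (iii) with $n_i=G^{(i)}(1)$, and then (iv).
\end{proof}

For constant $g$, the first rate is polynomial in $1/\eps$. So is the rate of asymptotic regularity, which is exponential in \cite[Corollary 3.3]{LN16}. We also obtain Theorem \ref{thm-JOR}, up to the constant, with no linearity of either the mapping or the space.

\begin{corollary}\label{cor-cat0}
There is an absolute constant $c$ with the following property. Let $T$ be a nonexpansive selfmapping of a closed convex subset $C$ of a complete CAT$(0)$ space, let $Tp=p$, $u\in C$ and $\lambda_n=\frac1{n+1}$. Then for every increasing sequence $(n_i)$,
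\[\sum_id(x_{n_i},x_{n_{i+1}})^2\le c\,d(u,p)^2.\]
\end{corollary}
\begin{proof}
We may assume that $\rho=d(u,p)>0$. Regard the space as CAT$(\rho^{-2})$. Then $\sigma=1$ and $\tau=\cot1>1/2$, so (ii) applies with $r=2$.
\end{proof}

The last theorem shows that these results are sharp.

\begin{theorem}\label{thm-lower}
Let $0<\rho<D_\kappa/2$.
\begin{enumerate}
\item Let $(\lambda_n)$ satisfy \eqref{witt}, and let $m=\lfloor\rho^2/(4\eps^2)\rfloor\ge1$. There are a unitary $T$ on $\mathbb C^m$ and $u$ with $\|u\|=\rho$ such that $J_\eps\ge m$. Moreover, suppose that $H:\N\to\N$ and $B,n_*\in\N$ are such that, for all such $T,u$ and all $g$, some $N\le(H\circ\tg)^{(B)}(n_*)$ satisfies \eqref{meta}. Then $B\ge m$.
\item Let $\lambda_n=\frac b{n+b}$. There are an instance of (H) on the two-dimensional sphere of curvature $\kappa$ and $c'>0$ such that $d(x_n,x_{n+1})\ge c'n^{-\tau}$ and $d(x_n,Tx_n)\ge c'n^{-\tau}$ for all $n\ge1$. The diameter of $C$ can be taken arbitrarily close to $\rho$.
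\item If $n\lambda_n\to0$, then $J_\rho$ is unbounded over the rotations $T$ of $\mathbb C$ about $0$, with $u=\rho$.
\item If $\rho=D_\kappa/2$ is allowed in (H), then for every $(\lambda_n)$ satisfying \eqref{witt} the iteration may diverge.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec-lower}.
\end{proof}

By (i), the order $\eps^{-2}$ of $B$ in Theorem \ref{thm-meta} is optimal. By (i) and (ii), for every $\sigma$ and $b$ the exponent $q$ in Theorem \ref{thm-fluct} cannot be lowered and the range of $r$ cannot be enlarged. The exponent $\min\{\tau,1\}$ is optimal too, by (ii) and the example $T\equiv p$. Finally, (iii) applies to $\lambda_n=1/((n+2)\ln(n+2))$, which satisfies \eqref{witt}. Thus Theorem \ref{thm-meta} cannot be upgraded to a uniform bound on fluctuations.

\section{Some technical lemmas}\label{sec-tech}

In Sections \ref{sec-tech}--\ref{sec-fluct} we assume (H) and rescale so that $\kappa=1$. Thus $\sigma=\rho<\pi/2$. Put
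\[
Y=\{x\in C:d(x,p)\le\rho\},\qquad a=\rho\cot\rho,\qquad K=\frac1{\cos\rho}.
\]
Then $Y$ is complete, $u\in Y$, $T(Y)\subseteq Y$ and $1/K\le a<1$. All distances in $Y$ are at most $2\rho<\pi$. For $x,y\in Y$ let
\[
F(x,y)=1-\cos d(x,y)=2\sin^2\frac{d(x,y)}2 .
\]
Then $\sqrt F$ is a metric on $Y$, $F(Tx,Ty)\le F(x,y)\le2$, and $\frac2{\pi^2}d^2\le F\le\frac12d^2$.

For $\lambda\in[0,1]$ and $t\in[0,\pi)$ define
\[
A(\lambda,t)=\frac{\sin((1-\lambda)t)}{\sin t}.
\]
Here and below, quotients at $t=0$ are understood as limits. The power series of $\ln(\sin t/t)$ has nonpositive coefficients. Hence, for $\lambda<1$, the function $\ln A(\lambda,\cdot)$ is nondecreasing and convex. We also have
\begin{gather}
1-\lambda\le A(\lambda,t)\le1+\lambda t/\sin t,\label{A-bounds}\\
A(\lambda,t)\cos(t-s)+A(1-\lambda,t)\cos s=\cos((1-\lambda)t-s)\quad(s\in\mathbb R).\label{A-id}
\end{gather}

The first lemma is well known for triangles of perimeter less than $2\pi$ (see \cite{KS12}). Triangles in $Y$ can be larger, so we give a proof.

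\begin{lemma}\label{lem-one}
Let $v,y\in Y$, $D=d(u,v)$ and $x=\lambda u+(1-\lambda)v$. Then $x\in Y$ and
\begin{equation}\label{one}
\cos d(x,y)\ge A(\lambda,D)\cos d(v,y)+A(1-\lambda,D)\cos d(u,y).
\end{equation}
\end{lemma}
\begin{proof}
Write $A=A(\lambda,D)$, $A'=A(1-\lambda,D)$ and $r=1/(A+A')$. By \eqref{A-bounds}, $r\le1$. The cone over $[u,v]$ is a Euclidean sector, in which $(r,x)$ is the convex combination of $(1,v)$ and $(1,u)$ with weights $rA$ and $rA'$. Apply \eqref{CN} to this combination with $\omega=(1,y)$, and subtract the corresponding equality with $\omega$ the vertex. This gives \eqref{one} with $d(x,y)$ truncated at $\pi$. For $y=p$ the right side is at least $\cos\rho$. Hence $x\in Y$, and the truncation is superfluous.
\end{proof}

The next inequality is our main tool. Its case $\lambda=\mu$ is a version of a lemma of Pi\c{a}tek (see \cite[Lemma 4.1]{LN16}) that remains valid for long sides.

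\begin{proposition}\label{prop-two}
Let $v,v'\in Y$, $D=d(u,v)$, $D'=d(u,v')$ and $0\le\mu\le\lambda\le1$. For $x=\lambda u+(1-\lambda)v$ and $y=\mu u+(1-\mu)v'$,
\[
F(x,y)\le A(\lambda,D)A(\mu,D')F(v,v')+(\lambda-\mu)\left(\frac{D'^2-D^2}2+15\lambda\right).
\]
\end{proposition}
\begin{proof}
We may assume that $\mu<1$. Let $x'=\mu u+(1-\mu)v$ and $P=A(\mu,D)A(\mu,D')$. Apply \eqref{one} to $d(x',y)$ and then to $d(y,v)$. This gives
\[
\cos d(x',y)\ge P\cos d(v,v')+R,
\]
where
\[
R=A(\mu,D)A(1-\mu,D')\cos D+A(1-\mu,D)\cos((1-\mu)D').
\]
Two applications of \eqref{A-id} show that $R=\cos((1-\mu)(D-D'))-P\cos(D-D')$. Therefore
\[
F(x',y)\le PF(v,v')+\left(A\Big(\mu,\frac{|D-D'|}2\Big)^2-P\right)(1-\cos(D-D')).
\]
By monotonicity and logarithmic convexity,
\[A\Big(\mu,\frac{|D-D'|}2\Big)^2\le A\Big(\mu,\frac{D+D'}2\Big)^2\le P.\]
Thus
\begin{equation}\label{equal}
F(x',y)\le PF(v,v').
\end{equation}

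Now put $\ell=\lambda-\mu$, $\nu=\ell/(1-\mu)$, $D_1=(1-\mu)D$ and $D_2=(1-\mu)D'$. Then $x=\nu u+(1-\nu)x'$. By \eqref{one}, and by \eqref{A-id} with $s=t=D_1$,
\begin{equation}\label{unequal}
F(x,y)\le A(\nu,D_1)F(x',y)+1-\cos(\ell D)+\frac{\sin(\ell D)}{\sin D_1}(\cos D_1-\cos D_2).
\end{equation}
The function $\xi\mapsto\frac12\arccos^2\xi$ has derivative $-t/\sin t$ at $\xi=\cos t$, so it is convex. Its tangent at $\cos D_1$ gives
\[
\frac{D_1}{\sin D_1}(\cos D_1-\cos D_2)\le\frac{D_2^2-D_1^2}2 .
\]
Let $\vartheta=(1-\mu)\sin(\ell D)/(\ell D)$. Then $0\le1-\vartheta\le\mu+(\ell D)^2/6\le2\lambda$. Consequently, the terms after the first on the right of \eqref{unequal} add up to at most
\[
\frac{\ell^2D^2}2+\ell\vartheta\,\frac{D'^2-D^2}2\le\ell\left(\frac{D'^2-D^2}2+\frac{3\lambda\pi^2}2\right).
\]
Use \eqref{equal}, the identity $A(\nu,D_1)A(\mu,D)=A(\lambda,D)$ and $3\pi^2/2<15$.
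\end{proof}

The factor $A(\lambda,D)$ can exceed $1$ when $D>\pi/2$. The following lemma shows that any expansion is paid for by progress towards $p$.

\begin{lemma}\label{lem-avg}
There is $\beta\in[0,1]$, depending only on $\rho$, such that for $v\in Y$, $D=d(u,v)$ and $x=\lambda u+(1-\lambda)v$,
\[
A(\lambda,D)\le(1-\lambda)^a\left(\frac{\cos d(x,p)}{\cos d(v,p)}\right)^\beta .
\]
\end{lemma}
\begin{proof}
We have $\sin t/t=\int_0^1\cos(st)\,ds$. Regarded as a function of $\cos t$, this has derivative $\int_0^1sA(1-s,t)\,ds$, which is nondecreasing in $t$. So $\sin t/t$ is a concave function of $\cos t$. Its slope $k$ at $t=\rho$ lies in $[0,1]$, and
\[
\frac{\sin t}t\le\frac{\sin\rho}\rho+k(\cos t-\cos\rho)\qquad(0<t<\pi).
\]
Put $\beta=1-ak$. Since $a\sin\rho/\rho=\cos\rho$, we obtain
\begin{equation}\label{tangent}
\cot t-\frac at\ge\beta\,\frac{\cos t-\cos\rho}{\sin t}.
\end{equation}

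The lemma is clear if $D=0$ or $\lambda=1$. Otherwise define, for $t\in(0,D]$,
\[
\varphi(t)=\frac{\sin t\,\cos d(v,p)+\sin(D-t)\cos\rho}{\sin D}>0 .
\]
By \eqref{one}, $\varphi(t)\le\cos d(v_t,p)\le1$, where $v_t\in[u,v]$ is at distance $t$ from $u$. Differentiation gives $\varphi'=\varphi\cot t-\cos\rho/\sin t$. Hence $\varphi'/\varphi\le(\cos t-\cos\rho)/\sin t$, and \eqref{tangent} yields $\beta\varphi'/\varphi\le\cot t-a/t$. Integrating over $[(1-\lambda)D,D]$, we get
\[
\beta\ln\frac{\varphi(D)}{\varphi((1-\lambda)D)}\le-\ln A(\lambda,D)+a\ln(1-\lambda).
\]
Finally, $\varphi(D)=\cos d(v,p)$ and $\varphi((1-\lambda)D)\le\cos d(x,p)$.
\end{proof}

For the iteration \eqref{halpern} and $n\ge1$, we write
\[
A_n=A(\lambda_n,d(u,Tx_{n-1})),\qquad w_n=\tfrac12d(u,Tx_{n-1})^2\in[0,5].
\]

\begin{corollary}\label{cor-prod}
For $0\le m\le n$,
\begin{equation}\label{prod}
\prod_{i=m+1}^nA_i\le K\prod_{i=m+1}^n(1-\lambda_i)^a .
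\end{equation}
The same holds if $x_0=u$ is replaced by any $x_0\in Y$.
\end{corollary}
\begin{proof}
Since $\cos d(Tx_{i-1},p)\ge\cos d(x_{i-1},p)$, the quotients in Lemma \ref{lem-avg} telescope. Their product is at most $\cos d(x_n,p)/\cos d(x_m,p)\le K$.
\end{proof}

\section{A quantitative Browder theorem}

For $t\in(0,1)$ consider the mapping $T_t:Y\to Y$, $T_ty=tu+(1-t)Ty$. It need not be nonexpansive. However, Proposition \ref{prop-two} with $\lambda=\mu=t$ and Corollary \ref{cor-prod} with constant weights give
\[
F(T_t^ny,T_t^ny')\le K^2(1-t)^{2an}F(y,y').
\]
So some power of $T_t$ is a strict contraction of the complete space $(Y,\sqrt F)$, and $T_t$ has a unique fixed point $z_t\in Y$. By Lemma \ref{lem-avg} and $d(Tz_t,p)\le d(z_t,p)$,
\begin{equation}\label{Az}
A(t,d(u,Tz_t))\le(1-t)^a\le1-at .
\end{equation}
Define
\[
W(t)=\tfrac12d(u,Tz_t)^2\in[0,5],\qquad V(t)=W(t)-60t .
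\]

\begin{proposition}\label{prop-browder}
If $0<t\le s/2$ and $s<1$, then
\begin{equation}\label{browder}
V(t)-V(s)\ge W(t)-W(s)+30s\ge aF(z_s,z_t)+15s .
\end{equation}
The sequence $(z_{2^{-k}})$ converges to a fixed point $z$ of $T$, and
\begin{equation}\label{nearest}
2aF(z,p)\le d(u,p)^2-d(u,z)^2 .
\end{equation}
\end{proposition}
\begin{proof}
The first inequality in \eqref{browder} holds because $60(s-t)\ge30s$. Proposition \ref{prop-two} and \eqref{Az} give
\[
asF(z_s,z_t)\le(s-t)(W(t)-W(s)+15s).
\]
The last factor is therefore nonnegative, and the second inequality follows.

The sequence $(V(2^{-k}))$ is increasing and bounded, so $(z_{2^{-k}})$ is Cauchy. Its limit $z$ is a fixed point, since $d(z_t,Tz_t)\le\pi t$. The computation above with $t=0$ and $p$ in place of $z_t$ gives
\[aF(z_s,p)\le\tfrac12d(u,p)^2-W(s)+15s.\]
Take $s=2^{-k}$ and let $k\to\infty$.
\end{proof}

\section{Effective rates of metastability}\label{sec-meta}

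\subsection{Comparison with two approximants}

Write $f_t(i)=F(x_i,z_t)$. Proposition \ref{prop-two} and \eqref{Az} give, for $i\ge1$,
\begin{align}
f_t(i)&\le A_if_t(i-1)+(\lambda_i-t)(W(t)-w_i+15\lambda_i)&&\text{if }t\le\lambda_i,\label{below}\\
f_s(i)&\le A_if_s(i-1)+(s-\lambda_i)(w_i-W(s)+15s)&&\text{if }s\ge\lambda_i.\label{above}
\end{align}
The unknown quantity $w_i$ enters these inequalities with opposite signs, so it can be eliminated. Below, $\xi_+=\max\{\xi,0\}$.

\begin{proposition}\label{prop-track}
Let $0<t\le s/2$, $s<1$ and $1\le m\le n$. If $\lambda_i\le s/2$ for all $i\in[m,n]$, then
\begin{align*}
f_t(n)\le{}&K\big(f_t(m)+f_s(m)\big)\prod_{i=m+1}^n(1-\lambda_i)^a+K^2\big(V(t)-V(s)\big)\\
&+\frac{8K}s\sum_{i=m+1}^n(\lambda_i-\lambda_{i-1})_++20K\sum_{i=m+1}^n(t-\lambda_i)_+ .
\end{align*}
\end{proposition}
\begin{proof}
For $i\in[m,n]$ put
\[
\omega_i=\frac{(\lambda_i-t)_+}{s-\lambda_i}\in[0,1],\qquad E_i=f_t(i)+\omega_if_s(i).
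\]
The function $\lambda\mapsto(\lambda-t)_+/(s-\lambda)$ is nondecreasing and $(4/s)$-Lipschitz on $[0,s/2]$. Since $f_s\le2$, it follows that, for $m<i\le n$,
\[
f_t(i-1)+\omega_if_s(i-1)\le E_{i-1}+\frac8s(\lambda_i-\lambda_{i-1})_+ .
\]
If $\lambda_i\ge t$, add \eqref{below} to $\omega_i$ times \eqref{above}. The terms containing $w_i$ cancel. By \eqref{browder}, the remaining inhomogeneous term is at most
\[(\lambda_i-t)(W(t)-W(s)+30s)\le\lambda_i(V(t)-V(s)).\]
If $\lambda_i<t$, then $\omega_i=0$, and we use \eqref{above} with $t$ in place of $s$. In both cases,
\[
E_i\le A_i\Big(E_{i-1}+\frac8s(\lambda_i-\lambda_{i-1})_+\Big)+\lambda_i\big(V(t)-V(s)\big)+20(t-\lambda_i)_+ .
\]
Iterate this inequality and bound the products of the $A_i$ by \eqref{prod}. For the term containing $V$, use
\[
\sum_{i=m+1}^n\lambda_i\prod_{j=i+1}^n(1-\lambda_j)^a\le\sum_{i=m+1}^n\lambda_i\prod_{j=i+1}^n(1-a\lambda_j)\le\frac1a\le K.\qedhere
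\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-meta}}

After rescaling, $\eps\le\pi$ and $B=\lceil800K^2/\eps^2\rceil>60$. Since $\theta(k)\ge k$, we have $H(n)\ge\psi(n)+2n+1$. Define
\[
n_0=0,\qquad N_j=H(n_j),\qquad n_{j+1}=\tg(N_j),\qquad s_j=\frac1{B(n_j+1)}.
\]
Then $N_j=(H\circ\tg)^{(j)}(H(0))$ increases with $j$, and $s_{j+1}\le s_j/2$. All the numbers $V(s_j)$ lie in $[-1,5]$. Hence there is $j<B$ with
\[V(s_{j+1})-V(s_j)\le6/B.\]

Take $s=s_j$, $t=s_{j+1}$, $m=\psi(n_j)$ and any $n\in[N_j,n_{j+1}]$. By $(*)$, we have $\lambda_i\le s/2$ for $i\ge m$, and $\sum_{i>m}|\lambda_i-\lambda_{i-1}|\le s/B$. Furthermore,
\[
\sum_{i=m+1}^n\lambda_i\ge\sum_{i=2}^{N_j}\lambda_i-(m-1)\ge K\ln B,
\]
so $\prod_{i=m+1}^n(1-\lambda_i)^a\le1/B$. Finally, $nt\le1/B$. Proposition \ref{prop-track} gives
\[
F(x_n,z_t)\le\frac{4K+6K^2+8K+20K}B\le\frac{38\eps^2}{800}<\frac{\eps^2}{2\pi^2}.
\]
Thus $d(x_n,z_t)\le\eps/2$ throughout $[N_j,N_j+g(N_j)]$, which proves \eqref{meta}.

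To identify the limit, fix $s=2^{-k}$ and a large $m$ in Proposition \ref{prop-track}. Take $t=2^{-l}$ and let $l\to\infty$, then $n\to\infty$, then $m\to\infty$. This yields
\[
\limsup_nF(x_n,z)\le K^2\Big(\lim_lV(2^{-l})-V(2^{-k})\Big).
\]
Letting $k\to\infty$, we get $x_n\to z$. In particular, $z$ does not depend on the choice of $p$. So \eqref{nearest} holds for every fixed point $p$ within distance $\rho$ of $u$, and $z$ is the unique nearest one.\hfill$\Box$

\section{Effective bounds on fluctuations}\label{sec-fluct}

In this section $\lambda_n=\frac b{n+b}$ and $\tau=ab$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\rho$ and $b$. We write $\lg n=\lfloor\log_2\max\{n,1\}\rfloor$. For $1\le m\le n$ we have
\begin{equation}\label{decay}
\prod_{i=m+1}^n(1-\lambda_i)^a\le\exp\Big(-a\sum_{i=m+1}^n\lambda_i\Big)\lesssim\Big(\frac mn\Big)^\tau .
\end{equation}

\subsection{A square function}

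Let $t_k=b2^{-k}$, and let $k_0$ be the least positive integer with $2^{k_0}\ge4b$. For $k\ge k_0$,
\begin{equation}\label{sandwich}
2t_{k+4}\le\lambda_i\le\tfrac12t_{k-1}\le\tfrac14\qquad(2^k\le i\le2^{k+2}).
\end{equation}
For such $k$ define
\[
\Delta_k=V(t_{k+4})-V(t_{k-1}),\qquad e_k=\max_{2^k\le i\le2^{k+2}}f_{t_{k+4}}(i),\qquad\delta_k=\sqrt{e_k+\Delta_k}.
\]
For $0\le k<k_0$ put $\delta_k=1$. Since $(V(t_k))_{k\ge k_0-1}$ is increasing and bounded, $\Delta_k>0$ and $\sum_k\Delta_k\lesssim1$.

\begin{proposition}\label{prop-square}
We have $\sum_k\delta_k^2\lesssim1$, and for $0\le m\le n$,
\begin{equation}\label{long}
d(x_m,x_n)^2\lesssim\sum_{k=\lg m}^{\lg n}\delta_k^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $L\ge1$, $k\ge k_0+L$ and $U_k=\sum_{l=k-L}^k\Delta_l$. Apply Proposition \ref{prop-track} with
\[m=2^{k-L},\qquad s=t_{k-L-1},\qquad t=t_{k+4},\qquad n\in[2^k,2^{k+2}].\]
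Its last two sums vanish, and $V(t)-V(s)\le U_k$. By \eqref{browder}, both $z_s$ and $z_t$ are within $F$-distance $U_k/a$ of $z_{t_{k-L+4}}$. Hence $f_s(m)+f_t(m)\lesssim e_{k-L}+U_k$. In view of \eqref{decay},
\[
e_k\le c_0\,2^{-\tau L}e_{k-L}+c_0U_k,
\]
where $c_0$ does not depend on $L$ or $k$. Fix $L$ with $c_02^{-\tau L}\le1/2$. Summing and using $e_k\le2$, we find that every partial sum $E=\sum_{k=k_0}^{k'}e_k$ satisfies
\[E\le2L+\tfrac12E+c_0(L+1)\sum_k\Delta_k.\]
This proves the first assertion.

Inequality \eqref{long} is trivial if $k=\lg m<k_0$. Otherwise let $l=\lg n$, and pass from $x_m$ to $x_n$ through $z_{t_{k+4}}$ and $z_{t_{l+4}}$. By \eqref{browder}, this gives $F(x_m,x_n)\lesssim e_k+e_l+\sum_{j=k}^l\Delta_j$.
\end{proof}

\subsection{Short increments}

Fix $h\in\Z_+$ and put
\[
r_n=\sqrt{F(x_n,x_{n+h})},\qquad Q_n=A_nA_{n+h}.
\]

\begin{lemma}\label{lem-block}
Let $k\ge k_0$, $N=2^k\ge h$ and $\zeta=\frac hN(\delta_k+h^{-1/2})$. Then for $n\in[N,2N]$,
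\[
r_n\le\Big(\prod_{i=N+1}^nQ_i\Big)^{1/2}r_N+O(\zeta).
\]
\end{lemma}
\begin{proof}
Write $\delta=\delta_k$, $s=t_{k-1}$ and $t=t_{k+4}$. By \eqref{browder}, the quantities $s$, $|W(t)-W(s)|$ and $F(z_s,z_t)$ are all $O(\delta^2)$. Hence $f_t(i)$ and $f_s(i)$ are $O(\delta^2)$ for $i\in[N,4N]$. On this range $A_i=1+O(1/N)$ and $A_i\ge3/4$, by \eqref{A-bounds}. Also, by \eqref{sandwich}, $\lambda_i-t$ and $s-\lambda_i$ are bounded above and below by constant multiples of $1/N$.

We first estimate the sums
\[
S_n=\sum_{i=n+1}^{n+h}(w_i-W(t)),\qquad n\in[N,2N].
\]
Solving \eqref{below} and \eqref{above} for $w_i$, we get
\begin{align*}
w_i-W(t)&\le\frac{f_t(i-1)-f_t(i)}{\lambda_i-t}+O(\delta^2),\\
W(t)-w_i&\le\frac{f_s(i-1)-f_s(i)}{s-\lambda_i}+O(\delta^2).
\end{align*}
In either line the main term has the form $c_i(f(i-1)-f(i))$, with $c_i=O(N)$ and $c_{i+1}-c_i=O(1)$. Summation by parts gives
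\begin{align*}
\sum_{i=n+1}^{n+h}c_i(f(i-1)-f(i))={}&c_{n+1}(f(n)-f(n+h))\\
&+\sum_{i=n+1}^{n+h-1}(c_{i+1}-c_i)(f(i)-f(n+h)).
\end{align*}
Since $\sqrt F$ is a metric, $|f(n)-f(n+h)|\lesssim\delta r_n$. Therefore
\begin{equation}\label{window}
|S_n|\lesssim N\delta r_n+h\delta^2 .
\end{equation}

Next let $\nu_n=\lambda_n-\lambda_{n+h}=\frac{bh}{(n+b)(n+h+b)}$. On our range, $\nu_n=O(h/N^2)$ and $\nu_n-\nu_{n-1}=O(h/N^3)$. Since $w_{n+h}-w_n=S_n-S_{n-1}$, Proposition \ref{prop-two} gives
\[
r_n^2\le Q_nr_{n-1}^2+\nu_n(S_n-S_{n-1}+15\lambda_n)\qquad(N<n\le2N).
\]
In terms of $G_n=r_n^2-\nu_nS_n$, this reads
\[
G_n\le Q_nG_{n-1}+(Q_n\nu_{n-1}-\nu_n)S_{n-1}+15\nu_n\lambda_n ,
\]
and the coefficient of $S_{n-1}$ is $O(h/N^3)$. Put $R=\max_{N\le n\le2N}r_n$ and $Z=\zeta R+\zeta^2$. By \eqref{window}, $(h/N^2)|S_n|\lesssim Z$. Moreover, $h/N^2\le\zeta^2$. Hence
\[
G_n=r_n^2+O(Z),\qquad G_n\le Q_nG_{n-1}+O(Z/N).
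\]
The products of the $Q_i$ over subintervals of $(N,2N]$ are bounded above and below by positive constants. Writing $\Pi_n=\prod_{i=N+1}^nQ_i$, we conclude that
\[
r_n^2\le\Pi_nr_N^2+O(\zeta R+\zeta^2).
\]
Taking the maximum over $n$ gives $R\lesssim r_N+\zeta$. Substituting this back, we obtain $r_n^2\le\Pi_nr_N^2+O(\zeta r_N+\zeta^2)$. The lemma follows because $\Pi_n$ is bounded below.
\end{proof}

\begin{proposition}\label{prop-short}
Let $j\in\N$ and $2^{j-1}<h\le2^j\le n$. Then
\begin{equation}\label{short}
d(x_n,x_{n+h})\lesssim\sum_{k=j}^{\lg n}\Big(\frac{2^k}n\Big)^\tau2^{j-k}\big(\delta_k+2^{-j/2}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $j'=\max\{j,k_0\}$. If $n<2^{j'}$, then $j<k_0$ and the term $k=j$ is bounded below by a positive constant, so there is nothing to prove.

Suppose that $n\ge2^{j'}$. We have $r_{2^{j'}}\lesssim\delta_j$. This follows from the definition of $e_j$ if $j\ge k_0$, and from $\delta_j=1$ otherwise. For $h\le m\le n$, \eqref{prod} and \eqref{decay} give
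\[
\Big(\prod_{i=m+1}^nQ_i\Big)^{1/2}\lesssim\Big(\frac mn\cdot\frac{m+h}{n+h}\Big)^{\tau/2}\lesssim\Big(\frac mn\Big)^\tau .
\]
Apply Lemma \ref{lem-block} successively for $k=j',\dots,\lg n$. The initial value contributes $O((2^j/n)^\tau\delta_j)$. The error made in the $k$-th block is multiplied by $O((2^k/n)^\tau)$. Adding these contributions gives \eqref{short}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fluct}}

As $c$ may depend on $\sigma$, it suffices to prove the rescaled statements with the powers of $\rho$ omitted.

For (iv), take $h=1$ and $j=0$ in \eqref{short}, and use $\delta_k\lesssim1$. For $\tau\ne1$ this gives $d(x_n,x_{n+1})\lesssim n^{-\min\{\tau,1\}}$. Add $d(x_{n+1},Tx_n)\le\pi\lambda_{n+1}$.

For the other assertions, consider a family of intervals $[m,n]$, $m<n$, with integer endpoints and disjoint interiors. Call $[m,n]$ {\em long} if $n>3m/2$, and {\em short} otherwise.

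Each set $\{i:\lg i=k\}$ meets at most three long intervals, since at most two start in it and at most one starts before it. By Proposition \ref{prop-square},
\begin{equation}\label{long-sum}
\sum_{[m,n]\text{ long}}\ \max_{i,i'\in[m,n]}d(x_i,x_{i'})^2\lesssim1 .
\end{equation}
This proves (iii). It also bounds the contribution of the long intervals to (ii) and to (i), because $r,q\ge2$ and only $\eps<\pi$ matters.

Put $\tau'=\tau$ if $\tau<1$, and $\tau'=3/4$ otherwise. Then $\tau'\le\tau$, $\tau'<1$ and $q=\max\{2,1/\tau'\}$. Also $r\tau'>1$ for the values of $r$ allowed in (ii). Define
\[
\delta_j^*=\sum_{k\ge j}2^{-(1-\tau')(k-j)}\big(\delta_k+2^{-j/2}\big).
\]
By Minkowski's inequality and Proposition \ref{prop-square}, $\sum_j(\delta_j^*)^2\lesssim1$.

Fix $j$, and list from left to right the short intervals with length in $(2^{j-1},2^j]$. Let $[m,n]$ be the $l$-th of them. The left endpoint of a short interval is at least twice its length, so $m\ge2^j+(l-1)2^{j-1}\ge l2^{j-1}$. By \eqref{short},
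\begin{equation}\label{lth}
d(x_m,x_n)\lesssim\Big(\frac{2^j}m\Big)^{\tau'}\delta_j^*\lesssim\delta_j^*\,l^{-\tau'} .
\end{equation}
Thus the short intervals contribute to (ii) at most a constant times
\[\sum_j(\delta_j^*)^r\sum_ll^{-r\tau'},\]
which is bounded in terms of $\rho$, $b$ and $r$.

Finally, by \eqref{lth} there is a constant $c_1$ such that, for each $j$, the number of short intervals in the list with $d(x_m,x_n)>\eps$ is at most
\[
\big\lfloor(c_1\delta_j^*/\eps)^{1/\tau'}\big\rfloor\le(c_1\delta_j^*/\eps)^q .
\]
The inequality holds because the left side vanishes when $c_1\delta_j^*<\eps$. Since $q\ge2$, the sum over $j$ is $O(\eps^{-q})$. This proves (i).\hfill$\Box$

\section{Lower bounds}\label{sec-lower}

We prove Theorem \ref{thm-lower}. Let $\xi_n(\phi)$ be the iteration \eqref{halpern} in $\mathbb C$, with $u=1$ and $T$ the rotation by $\phi$ about $0$. Then $|\xi_n(\phi)|\le1$ and, by induction, $|\xi_n(\phi)-1|\le n|\phi|$. Under \eqref{witt}, Theorem \ref{thm-meta} gives $\xi_n(\phi)\to0$ for each $\phi\in(0,2\pi)$.

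\begin{proof}[Proof of (i)]
We use widely separated time scales, in the spirit of the lower bounds in \cite{AR15}. Let $H$ and $n_*$ be arbitrary, and put $k_1=n_*$. Given $k_j$, choose successively
\begin{itemize}
\item $\phi_j\in(0,2\pi)$ with $|\xi_{k_j}(\phi_j)|>3/4$;
\item $l_j>k_j$ with $|\xi_{l_j}(\phi_j)|<1/4$;
\item $k_{j+1}\ge\max\{l_j,H(l_j)\}$.
\end{itemize}
Let $T$ be diagonal with entries $e^{i\phi_1},\dots,e^{i\phi_m}$, and let $u=\rho m^{-1/2}(1,\dots,1)$. Looking at the $j$-th coordinate, we see that $\|x_{k_j}-x_{l_j}\|>\rho/(2\sqrt m)\ge\eps$. So $J_\eps\ge m$.

For $n\le k_m$ set $\tg(n)=l_j$, where $j$ is least with $n\le k_j$, and set $g(n)=0$ for $n>k_m$. Then no $N\le k_m$ satisfies \eqref{meta}. By induction, $(H\circ\tg)^{(i)}(n_*)\le k_{i+1}\le k_m$ for all $i<m$. Hence $B\ge m$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may take $\kappa=1$. On the unit sphere of $\mathbb R^3$ let
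\[
u=(\sin\rho,0,\cos\rho),\qquad\Gamma(s)=(0,\sin s,\cos s),\qquad p=\Gamma(0).
\]
Fix $0<\eta\le\rho/(2+2b)$. Let $C$ be the solid spherical triangle with vertices $u$ and $\Gamma(\pm\eta)$. Its diameter tends to $\rho$ as $\eta\to0$.

Let $\ell(x)$ be the arcsine of the second coordinate of $x$. This function is $1$-Lipschitz, being $\pi/2$ minus the distance to $(0,1,0)$. For $|s|\le\eta$, the distance $D=d(u,\Gamma(s))$ lies in $[\rho,\pi/2)$, and the second coordinate of $\lambda u+(1-\lambda)\Gamma(s)$ is $A(\lambda,D)\sin s$. In particular, $|\ell|\le\eta$ on $C$. Define
\[
Tx=\Gamma\big(\max\{-\ell(x),\ \eta-d(u,x)\}\big).
\]
Then $T:C\to C$ is nonexpansive, $Tp=p$ and $Tu=\Gamma(\eta)$.

For $n\ge1$ we have $d(u,x_n)\ge(1-\lambda_1)\rho\ge2\eta$, so $Tx_n=\Gamma(-\ell(x_n))$. The second coordinate $y_n$ of $x_n$ therefore satisfies
\[
y_1=A_1\sin\eta,\qquad y_{n+1}=-A_{n+1}y_n .
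\]
Now $A_n\ge A(\lambda_n,\rho)>0$ and $A(\lambda_n,\rho)=1-\tau/n+O(n^{-2})$. Hence $(y_n)$ alternates in sign and $|y_n|\ge c'n^{-\tau}$ for some $c'>0$. Both $d(x_n,x_{n+1})$ and $d(x_n,Tx_n)$ are at least $|y_n|$.
\end{proof}

\begin{proof}[Proof of (iii)]
By scaling we may take $u=1$. Given $L$, choose $N$ so large that $\sum_{N<i\le(10L+1)N}\lambda_i\le1/20$, and let $\phi=\pi/(10N)$. Then $|\xi_N(\phi)-1|\le\pi/10$, and $|\xi_i(\phi)-e^{\sqrt{-1}\phi}\xi_{i-1}(\phi)|\le2\lambda_i$ for all $i$. Thus
\[
|\xi_{(10l+1)N}(\phi)-(-1)^l|\le\frac{\pi+1}{10}<\frac12\qquad(0\le l\le L),
\]
and so $J_1\ge L$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $C$ be the whole sphere, $T$ the rotation by $\phi\in(0,2\pi)$ about the polar axis, and $u$ a point of the equator. The fixed points are the poles, at distance $D_\kappa/2$ from $u$. As long as the iteration is defined, it stays on the equator. The longitude of $Tx_n$ has the form $c_n\phi+c_n'$, where $c_n\ge1$ does not depend on $\phi$, and $c_n'$ belongs to a countable set that does not depend on $\phi$. So for all but countably many $\phi$, no $Tx_n$ is antipodal to $u$, and the iteration is defined for all $n$. Since $\lambda_n\to0$, a limit of $(x_n)$ would be a fixed point on the equator, and there is none.
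\end{proof}

\end{document}
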